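\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title{Sharp bounds for the causal hazard ratio\\ in randomized and observational studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The causal hazard ratio (HR) compares treatment with control among those who would be event-free under both. Existing sensitivity analyses identify it once a parametric frailty family has been chosen, and only approximately in the presence of confounders. We determine what can be learned without that choice. Given only the frailty variance, we find the identified set in closed form. Given only a bound $\tau$ on Kendall's correlation, we show that four-point frailties determine the sharp bounds, and that two-point frailties do so under an explicit condition. The causal HR is then bounded away from zero and infinity exactly when $\tau<2u(1-u)$ for both of the two distinct survival probabilities $u$. For observational studies we give an exact identification formula and sharp bounds, with no rare-event approximation. Finally, we remove the frailty altogether and obtain sharp bounds from a bound on the cross-ratio of the potential event times.
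\end{abstract}

\section{Introduction}

The hazard ratio (HR) is the usual summary of a treatment effect on a time-to-event outcome. Even under randomization, it compares two groups of survivors that the treatment has selected differently \citep{hernan2010,aalen2015}. \citet{martinussen2020} therefore proposed the causal HR, which compares the hazards among those who would have survived under both treatments. It depends on the joint distribution of the two potential event times, about which the data are silent.

\citet{martinussen2020} modeled this distribution with a Gamma frailty. \citet[Proposition 4.1]{axelrod2023} identified the causal HR in a randomized trial, up to the frailty variance $\theta$, for any known parametric frailty family. They suggested calibrating $\theta$ through Kendall's $\tau$, and expected the choice of family to matter little. For observational studies they gave an approximation, intended for rare events or weak confounder effects. Related work also computes the effect of selection family by family \citep{post2022,fay2026}. In other directions, \citet{vikstrom2018} bound effects on transition probabilities in discrete time, and \citet{liu2026} studies what survival data identify about latent individual hazards. We know of no earlier sharp bounds for the causal HR over all frailty distributions with a given variance or a bounded Kendall's $\tau$.

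In this paper we remove the hypotheses of Axelrod and Nevo's result one at a time. We first drop the parametric family. We find the set of possible causal HRs given the variance (Proposition \ref{prop:var}) and its endpoints given a bound on Kendall's $\tau$ (Proposition \ref{prop:tau}). The second problem is harder, because $\tau$ is not linear in the frailty distribution. Our main tool for it is a comparison lemma: the two-point distribution that matches a Laplace transform to second order at a single point never has a larger Kendall's $\tau$. We then drop randomization, with no approximation (Proposition \ref{prop:obs}), and finally the frailty itself (Proposition \ref{prop:cr}).

Section \ref{sec:examples} gives two examples in which the existing analysis can get the direction of the effect wrong. Section \ref{sec:notation} sets out the notation and assumptions, and Section \ref{sec:sens} states the results. Section \ref{sec:est} treats estimation briefly, and Section \ref{sec:disc} describes what remains open. The proofs are in the supplementary materials (SM).

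\section{Two motivating examples}\label{sec:examples}

The first example is a randomized trial. At some time $t$, survival is $0.5$ under control and $0.6$ under treatment, and the ordinary HR is $1.5$. Take the frailty variance to be $\theta=0.8$. The causal HR is then $1.30$ under a Gamma frailty and $1.36$ under an inverse Gaussian (IG) frailty. This agreement suggests that the treatment has become harmful by time $t$. Yet by Proposition \ref{prop:var}, frailties with the same mean and variance produce every causal HR between $9/14\approx0.64$ and $1.5$, and all of them fit the data equally well.

The second example is an observational study of a rare event. Let $V$ be any frailty with mean one. Given $V$, let the confounder $Z$ be Poisson with mean $\epsilon V$, and let treatment depend on $Z$ alone. Given $(V,Z)$, let the potential event times $T^0,T^1$ be independent and exponential, with rates $2^{-a}(Z+\epsilon^2V)$, $a=0,1$. Treatment halves every individual's hazard, and the causal HR is $1/2$ at all times. Averaging the survival function over $Z$ shows that the hazard given $V$ is $V\psi_a(t)$, where
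\[
\psi_a(t)=2^{-a}\epsilon\,\{\exp(-2^{-a}t)+\epsilon\}.
\]
Thus the frailty assumptions that \citet{axelrod2023} make for observational studies hold exactly. With the correct distribution of $V$, their weighted formula returns $\psi_1(t)/\psi_0(t)$. At $t=2$ this tends to $e/2\approx1.36$ as $\epsilon\to0$, although the risk in each arm is at most $\epsilon+2\epsilon^2$. An event that is rare overall need not be rare within strata, which is what their derivation uses.

\section{Notations, assumptions and causal estimands}\label{sec:notation}

\subsection{Notations and assumptions}

Let $A$ be a binary treatment and $\bZ$ a vector of baseline covariates. Let $T^a$ and $C^a$ be the potential event and censoring times under treatment $a$. We observe $\bZ$, $A$, $\min(T^A,C^A)$ and $I\{T^A\le C^A\}$, which presupposes the stable unit treatment value assumption. Fix a time $t>0$. Throughout, for $a=0,1$, we assume
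\begin{itemize}
\item \emph{conditional exchangeability}: $A\indep(T^a,C^a)\mid\bZ$;
\item \emph{independent censoring}: $T^a\indep C^a\mid\bZ$;
\item \emph{positivity}: $\Pr(A=a\mid\bZ)>0$ and $\Pr(C^a>t\mid\bZ)>0$.
\end{itemize}
By \emph{randomization} we mean the case in which there is no $\bZ$.

Given $\bZ$, the time $T^a$ has survival function $S_a(\cdot\mid\bZ)$ and density $f_a(\cdot\mid\bZ)$. We assume that this density is positive and continuous at $t$, and is bounded near $t$ by an integrable function of $\bZ$. Both $S_a(t\mid\bZ)$ and $f_a(t\mid\bZ)$ are then identified. For the marginal quantities we write
\[
u_a=S_a(t),\qquad \lambda_a(t)=f_a(t)/S_a(t),\qquad HR(t)=\lambda_1(t)/\lambda_0(t).
\]

\subsection{The causal hazard ratio and its identified set}

The causal HR is
\[
HR^C(t)=\frac{\lim_{dt\downarrow0}(dt)^{-1}\Pr(t\le T^1<t+dt\mid T^0\ge t,\,T^1\ge t)}
{\lim_{dt\downarrow0}(dt)^{-1}\Pr(t\le T^0<t+dt\mid T^0\ge t,\,T^1\ge t)}.
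\]
Its \emph{identified set} under a model consists of its values over all distributions that satisfy the model and reproduce the distribution of the observed data. The \emph{sharp bounds} are the infimum and the supremum of this set.

The data do not restrict the coupling of $T^0$ and $T^1$ given $\bZ$. Indeed, take any coupling, and draw $(T^0,T^1)$, $(C^0,C^1)$ and $A$ independently given $\bZ$. The assumptions above hold, and the observed distribution is unchanged.

\section{A distribution-free sensitivity analysis}\label{sec:sens}

\subsection{Identification and sensitivity model}

\citet{axelrod2023} make three assumptions on an unmeasured frailty $V>0$:
\begin{enumerate}[(a)]
\item $V$ has mean one and variance $\theta$, and belongs to a known parametric family;
\item $T^0\indep T^1\mid V$;
\item the hazard of $T^a$ given $V$ is $V\psi_a(\cdot)$, for a nonrandom function $\psi_a$.
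\end{enumerate}
Let $L(s)=E(e^{-sV})$. For $0<u<1$ and $s=L^{-1}(u)$, define
\[
h_V(u)=-L'(s),\qquad \kappa_V(u)=\frac{L(s)L''(s)}{L'(s)^2}-1 .
\]
Here $\kappa_V(u)\ge0$ is the squared coefficient of variation of $V$ among the survivors in an arm, when a fraction $u$ survives. It is known as the relative frailty variance \citep{farrington2012}. Under (b) and (c), the identification formula of \citet{axelrod2023} can be written as
\begin{equation}\label{eq:phi}
HR^C(t)=HR(t)\,\varphi_V,\qquad
\varphi_V=\frac{h_V(u_0)/u_0}{h_V(u_1)/u_1}=\exp\Big\{-\int_{u_0}^{u_1}\kappa_V(u)\,\frac{du}{u}\Big\};
\end{equation}
see Section \ref{SM:prelim} of the SM. If $u_0=u_1$, then $HR^C(t)=HR(t)$. Exchanging the arms inverts both ratios, so it is enough to treat $u_0<u_1$.

\subsection{Bounds given the frailty variance}

Our first result removes the parametric family from (a).

\begin{prop}\label{prop:var}
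Assume randomization, (b) and (c), and let $u_0<u_1$. Suppose only that $E(V)=1$ and $\Var(V)\le\theta$, where $\theta>0$, and put $p=\theta/(1+\theta)$. The identified set of $HR^C(t)$ is
\[
\big(HR(t)\,\varphi_*,\;HR(t)\big],\qquad\text{where}\quad
\varphi_*=\begin{cases}\dfrac{1-p/u_0}{1-p/u_1}&\text{if }p<u_0,\\[2mm] 0&\text{if }p\ge u_0.\end{cases}
\]
Every value in this set is produced by a frailty that takes at most two values. If instead $\Var(V)=\theta$ exactly, the identified set is the same interval without its right endpoint.
\end{prop}

The proof is in Section \ref{SM:var} of the SM. When $p<u_0$, the lower bound is the HR among the susceptible in a population of which a fraction $p$ is immune. A single sequence of frailties approaches it at all such times at once. The same limiting distribution is known to maximize $L(s)$ for a given mean and variance \citep{eckberg1977}, but a bound on $L$ does not control the ratio of derivatives in \eqref{eq:phi}.

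The proposition also says how much heterogeneity is needed to explain away a late excess hazard. If $u_0<u_1$ and $HR(t)>1$, then $HR^C(t)\le1$ is possible if and only if
\[
\frac{\theta}{1+\theta}>\frac{HR(t)-1}{HR(t)/u_0-1/u_1}.
\]
In the first example this reads $\theta>0.6$. A Gamma frailty would need a variance above $2.2$, and no IG frailty would suffice.

\subsection{Bounds given Kendall's $\tau$}

Kendall's correlation between $T^0$ and $T^1$ is often easier to calibrate than a variance, and it exists for every frailty. If $V'$ is an independent copy of $V$, it equals
\begin{equation}\label{eq:tau}
\tau(V)=E\Big[\Big(\frac{V-V'}{V+V'}\Big)^2\Big].
\end{equation}
Fix a bound $\tau\in(0,1)$, put $\gamma(u)=u(1-u)-\tau/2$, and define
\begin{align*}
\ell_m&=\inf\{\varphi_V:\ \tau(V)\le\tau,\ V\text{ takes at most $m$ values}\},\\
\bar\kappa(u)&=\sup\{\kappa_V(u):\ \tau(V)\le\tau,\ V\text{ takes at most two values}\}.
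\end{align*}
The scale of $V$ is irrelevant, so $\ell_2$ and $\bar\kappa(u)$ each require a search over two parameters only.

\begin{prop}\label{prop:tau}
Assume randomization, (b) and (c), and let $u_0<u_1$. Suppose only that $\tau(V)\le\tau$.
\begin{enumerate}[(i)]
\item The identified set of $HR^C(t)$ is an interval with endpoints $HR(t)\,\ell_4$ and $HR(t)$.
\item We have $\ell_4>0$ if and only if
\begin{equation}\label{eq:threshold}
\tau<2\min\{u_0(1-u_0),\,u_1(1-u_1)\}.
\end{equation}
\item Two-point frailties are extremal for the relative frailty variance: every frailty with $\tau(V)\le\tau$ satisfies $\kappa_V(u)\le\bar\kappa(u)$ for all $u\in(0,1)$. Consequently
\[
\exp\Big\{-\int_{u_0}^{u_1}\bar\kappa(u)\,\frac{du}{u}\Big\}\le\ell_4\le\ell_2 .
\]
Moreover, $\bar\kappa(u)\le2\tau/\{e\gamma(u)\}^2$ whenever $\gamma(u)>0$.
\item Suppose that \eqref{eq:threshold} holds, and let $M$ be an upper bound for $\{1+\bar\kappa(u)\}/u$ on $[u_0,u_1]$. Then $\ell_4=\ell_2$ provided that
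\begin{equation}\label{eq:close}
\big\{e^{M(u_1-u_0)}-1\big\}\Big\{1+\frac1{M\gamma(u_1)}\Big\}\le3 .
\end{equation}
\end{enumerate}
\end{prop}

The proof is in Section \ref{SM:tau} of the SM. The right side of \eqref{eq:threshold} is less than $1/2$. Hence a bound such as $\tau(V)\le0.5$ allows a causal HR arbitrarily close to zero whenever $u_0<u_1$, however small the difference in survival. Any positive lower limit reported under such a bound comes from the chosen family. For rare events the threshold is about twice the smaller of the two risks.

Under \eqref{eq:threshold}, condition \eqref{eq:close} can be checked by hand from the last inequality in (iii). For example, if $\tau=0.1$, $u_0=0.40$ and $u_1=0.55$, we may take $M=4.4$, and the left side of \eqref{eq:close} is less than $2.1$.

\subsection{Observational studies}

In the presence of confounders we model the dependence within strata, as \citet{he2026} do for ordinal outcomes. Write
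\[
\Pr(T^0>t_0,\,T^1>t_1\mid\bZ=\bz)=K^{\bz}\{S_0(t_0\mid\bz),\,S_1(t_1\mid\bz)\}.
\]
The copula $K^{\bz}$ may vary measurably with $\bz$ within a class $\mathcal K$. We write $\partial_0K$ and $\partial_1K$ for the left derivatives of a copula in its first and second arguments. In the rest of this section, $(u_0,u_1)$ may be any point of $(0,1)^2$.

If (b) and (c) hold within a stratum, its copula is the frailty copula
\begin{equation}\label{eq:arch}
K(u_0,u_1)=L\{L^{-1}(u_0)+L^{-1}(u_1)\},\qquad \partial_aK=h_V(K)/h_V(u_a).
\end{equation}
A Gamma frailty with variance $\theta\ge0$ gives the copula of \citet{clayton1978},
\[
G_\theta(u_0,u_1)=g_\theta^{-1}\{g_\theta(u_0)+g_\theta(u_1)\},\qquad g_\theta(u)=\int_u^1x^{-1-\theta}\,dx .
\]

We also consider a class that involves no frailty. The \emph{cross-ratio} $K\,\partial_0\partial_1K/(\partial_0K\,\partial_1K)$ is the hazard of $T^1$ given $T^0=t_0$, divided by its hazard given $T^0>t_0$ \citep{oakes1989}. For $0\le\theta_-\le\theta_+<\infty$, let $\mathcal K(\theta_-,\theta_+)$ be the class of copulas whose cross-ratio lies in $[1+\theta_-,1+\theta_+]$. To avoid second derivatives, we define this to mean that $K$ is positive and has left derivatives on $(0,1]^2$, and that for $a=0,1$, as functions of $u_{1-a}$,
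\begin{equation}\label{eq:crdef}
\frac{\partial_aK}{K^{1+\theta_-}}\ \text{is nondecreasing}\qquad\text{and}\qquad
\frac{\partial_aK}{K^{1+\theta_+}}\ \text{is nonincreasing}.
\end{equation}
The class $\mathcal K(0,\theta)$ contains the Gamma and IG frailty copulas with variance at most $\theta$. It also allows dependence that is not symmetric in the two arms.

Let $\mathcal P(u_0,u_1)$ be the closure of the set of pairs $(P_0,P_1)=(\partial_0K,\partial_1K)(u_0,u_1)$ with $K\in\mathcal K$. Abbreviate $U_a=S_a(t\mid\bZ)$ and $F_a=f_a(t\mid\bZ)$.

\begin{prop}\label{prop:obs}
Let $\mathcal K$ be any nonempty class of frailty copulas, or the class $\mathcal K(\theta_-,\theta_+)$. Then
\begin{equation}\label{eq:exact}
HR^C(t)=\frac{E\{F_1\,\partial_1K^{\bZ}(U_0,U_1)\}}{E\{F_0\,\partial_0K^{\bZ}(U_0,U_1)\}}.
\end{equation}
The sharp lower and upper bounds for $HR^C(t)$ are, with $\inf\emptyset=\infty$,
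\begin{align*}
r_-&=\sup\Big\{r\ge0:\ E\Big[\min_{\mathcal P(U_0,U_1)}(F_1P_1-rF_0P_0)\Big]\ge0\Big\},\\
r_+&=\inf\Big\{r\ge0:\ E\Big[\max_{\mathcal P(U_0,U_1)}(F_1P_1-rF_0P_0)\Big]\le0\Big\}.
\end{align*}
For the frailty class defined by $E(V)=1$ and $\Var(V)\le\theta$, frailties with at most eight values generate $\mathcal P$. For the class defined by $\tau(V)\le\tau$, six values suffice.
\end{prop}

The proof is in Section \ref{SM:obs} of the SM. When the frailty distribution is known, \eqref{eq:exact} identifies the causal HR, whatever the event rate and the strength of the confounders. For a Gamma frailty it gives
\[
HR^C(t)=\frac{E\big[F_1\{G_\theta(U_0,U_1)/U_1\}^{1+\theta}\big]}{E\big[F_0\{G_\theta(U_0,U_1)/U_0\}^{1+\theta}\big]}.
\]
Note that we impose (c) given $\bZ$, as in the observational simulations of \citet{axelrod2023}. Their approximation imposes it marginally over $\bZ$.

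For the class without a frailty, the set $\mathcal P$ is explicit.

\begin{prop}\label{prop:cr}
For $\mathcal K=\mathcal K(\theta_-,\theta_+)$, the set $\mathcal P(u_0,u_1)$ consists of the pairs
\[
\big((c/u_0)^{1+\vartheta_0},\,(c/u_1)^{1+\vartheta_1}\big),\qquad
G_{\theta_-}(u_0,u_1)\le c\le G_{\theta_+}(u_0,u_1),\quad \vartheta_0,\vartheta_1\in[\theta_-,\theta_+].
\]
In particular, under randomization and with $c=G_{\theta_-}(u_0,u_1)$, the sharp bounds are
\begin{equation}\label{eq:crbounds}
HR(t)\,\frac{(c/u_1)^{\theta_+}}{(c/u_0)^{\theta_-}}\le HR^C(t)\le HR(t)\,\frac{(c/u_1)^{\theta_-}}{(c/u_0)^{\theta_+}}.
\end{equation}
\end{prop}

The proof is in Section \ref{SM:cr} of the SM. With confounders, the extreme values of $\vartheta_0$ and $\vartheta_1$ are optimal, so each inner problem in Proposition \ref{prop:obs} is a search over the single number $c$. If $\theta_-=\theta_+$, both sides of \eqref{eq:crbounds} reduce to the known Gamma formula. If $\theta_-=0$ and $\theta_+=\theta$, they become
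\[
HR(t)\,S_0(t)^{\theta}\le HR^C(t)\le HR(t)\,S_1(t)^{-\theta}.
\]
Thus, without the frailty assumptions, positive dependence does not even determine the direction of the selection bias.

\section{Estimation}\label{sec:est}

The bounds of Proposition \ref{prop:var} need only the quantities estimated in a parametric frailty analysis. Assume randomization and $p<\min(u_0,u_1)$. For either ordering of the survival probabilities, the bounds are $HR(t)\min(1,\varphi_*)$ and $HR(t)\max(1,\varphi_*)$, where $\varphi_*=(1-p/u_0)/(1-p/u_1)$. Let $\hat\varphi_*$ be obtained from the Kaplan--Meier estimators in a sample of size $n$.

Suppose that an estimator of the ordinary HR satisfies
\[
a_n\{\log\widehat{HR}(t)-\log HR(t)\}\to N(0,\sigma^2)
\]
in distribution, with $\sigma>0$, $a_n\to\infty$ and $a_n=o(\sqrt n)$. This is the usual behavior of an undersmoothed kernel estimator. Let $\hat\sigma$ be consistent, and let $z$ be the $1-\alpha/2$ standard normal quantile. Then
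\[
\Big[\widehat{HR}(t)\,e^{-z\hat\sigma/a_n}\min(1,\hat\varphi_*),\ \ \widehat{HR}(t)\,e^{z\hat\sigma/a_n}\max(1,\hat\varphi_*)\Big]
\]
contains the whole identified set with probability tending to $1-\alpha$. Indeed, $\log\min(1,\varphi_*)$ and $\log\max(1,\varphi_*)$ are locally Lipschitz in $(u_0,u_1)$. Their estimation errors are therefore $O_p(n^{-1/2})=o_p(1/a_n)$, and Slutsky's theorem applies.

\section{Discussion}\label{sec:disc}

Agreement between a few frailty families is weak evidence that a sensitivity analysis is robust. The extreme cases in Proposition \ref{prop:var} contain a nearly immune subgroup, and they can lie far from both the Gamma and the IG values. The sharp interval is as easy to compute as either value and can be reported next to them.

One question about Kendall's $\tau$ remains open. We have proved that two-point frailties are always extremal for the relative frailty variance, and that they are extremal for the causal HR under \eqref{eq:close}. Our proof also gives $\ell_2=\ell_4=0$ when \eqref{eq:threshold} fails. We conjecture that $\ell_2=\ell_4$ in the remaining cases, but there we have proved only that four points suffice.

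Our identified sets refer to one time $t$, and not every curve between the bounds need be attainable. We have also not developed inference for the bounds with confounders, which involve conditional densities.

\begin{thebibliography}{}

\bibitem[Aalen et~al., 2015]{aalen2015}
Aalen, O.~O., Cook, R.~J., and R{\o}ysland, K. (2015).
Does Cox analysis of a randomized survival study yield a causal treatment effect?
{\em Lifetime Data Analysis}, 21:579--593.

\bibitem[Axelrod and Nevo, 2023]{axelrod2023}
Axelrod, R. and Nevo, D. (2023).
A sensitivity analysis approach for the causal hazard ratio in randomized and observational studies.
{\em Biometrics}, 79. We refer to the version arXiv:2202.12420.

\bibitem[Clayton, 1978]{clayton1978}
Clayton, D.~G. (1978).
A model for association in bivariate life tables and its application in epidemiological studies of familial tendency in chronic disease incidence.
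{\em Biometrika}, 65:141--151.

\bibitem[Dinkelbach, 1967]{dinkelbach1967}
Dinkelbach, W. (1967).
On nonlinear fractional programming.
{\em Management Science}, 13:492--498.

\bibitem[Eckberg, 1977]{eckberg1977}
Eckberg, A.~E. (1977).
Sharp bounds on Laplace--Stieltjes transforms, with applications to various queueing problems.
{\em Mathematics of Operations Research}, 2:135--142.

\bibitem[Farrington et~al., 2012]{farrington2012}
Farrington, C.~P., Unkel, S., and Anaya-Izquierdo, K. (2012).
The relative frailty variance and shared frailty models.
{\em Journal of the Royal Statistical Society: Series B}, 74:673--696.

\bibitem[Fay et~al., 2026]{fay2026}
Fay, M.~P., Follmann, D., Swihart, B.~J., and Dang, L.~E. (2026).
Vaccine efficacy estimands implied by common estimators used in individual randomized field trials.
arXiv:2601.18587.

\bibitem[Genest and Rivest, 1993]{genest1993}
Genest, C. and Rivest, L.-P. (1993).
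Statistical inference procedures for bivariate Archimedean copulas.
{\em Journal of the American Statistical Association}, 88:1034--1043.

\bibitem[Ghys et~al., 2013]{ghys2013}
Ghys, {\'E}., Tabachnikov, S., and Timorin, V. (2013).
Osculating curves: around the Tait--Kneser theorem.
{\em The Mathematical Intelligencer}, 35:61--66.

\bibitem[He and Li, 2026]{he2026}
He, P. and Li, F. (2026).
Causal inference with ordinal outcomes: copula-based identification, estimation and sensitivity analysis.
arXiv:2605.11415.

\bibitem[Hern{\'a}n, 2010]{hernan2010}
Hern{\'a}n, M.~A. (2010).
The hazards of hazard ratios.
{\em Epidemiology}, 21:13--15.

\bibitem[Karlin and Studden, 1966]{karlin1966}
Karlin, S. and Studden, W.~J. (1966).
{\em Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience.

\bibitem[Liu, 2026]{liu2026}
Liu, X. (2026).
What do survival data identify about individuals? Latent mechanisms and sharp identified sets.
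arXiv:2603.24276.

\bibitem[Martinussen et~al., 2020]{martinussen2020}
Martinussen, T., Vansteelandt, S., and Andersen, P.~K. (2020).
Subtleties in the interpretation of hazard contrasts.
{\em Lifetime Data Analysis}, 26:833--855.

\bibitem[Nan et~al., 2006]{nan2006}
Nan, B., Lin, X., Lisabeth, L.~D., and Harlow, S.~D. (2006).
Piecewise constant cross-ratio estimation for association of age at a marker event and age at menopause.
{\em Journal of the American Statistical Association}, 101:65--77.

\bibitem[Oakes, 1989]{oakes1989}
Oakes, D. (1989).
Bivariate survival models induced by frailties.
{\em Journal of the American Statistical Association}, 84:487--493.

\bibitem[Post et~al., 2022]{post2022}
Post, R., van den Heuvel, E., and Putter, H. (2022).
The built-in selection bias of hazard ratios formalized.
arXiv:2210.16550.

\bibitem[Richter, 1957]{richter1957}
Richter, H. (1957).
Parameterfreie Absch{\"a}tzung und Realisierung von Erwartungswerten.
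{\em Bl{\"a}tter der Deutschen Gesellschaft f{\"u}r Versicherungsmathematik}, 3:147--162.

\bibitem[Vikstr{\"o}m et~al., 2018]{vikstrom2018}
Vikstr{\"o}m, J., Ridder, G., and Weidner, M. (2018).
Bounds on treatment effects on transitions.
{\em Journal of Econometrics}, 205:448--469.

\end{thebibliography}

\clearpage
\appendix
\numberwithin{equation}{section}

\section*{Description of contents in the Supplementary Materials}
\begin{itemize}
\item Section \ref{SM:prelim} derives the identification formulas and records two general lemmas.
\item Section \ref{SM:var} proves the bounds given the variance.
\item Section \ref{SM:tau} proves the comparison with two-point frailties and the bounds given Kendall's $\tau$.
\item Sections \ref{SM:obs} and \ref{SM:cr} prove the bounds with confounders and the bounds without a frailty.
\end{itemize}

\section{Identification formulas and two lemmas}\label{SM:prelim}

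\subsection{Proof of \eqref{eq:exact} and \eqref{eq:phi}}

We have
\[
\Pr(t\le T^1<t+dt,\ T^0\ge t\mid\bZ)=K^{\bZ}(U_0,U_1)-K^{\bZ}\{U_0,S_1(t+dt\mid\bZ)\}.
\]
Divided by $dt$, this tends to $F_1\,\partial_1K^{\bZ}(U_0,U_1)$. A copula is $1$-Lipschitz in each argument, so dominated convergence allows us to take expectations. The same holds with the arms exchanged. The factor $\Pr(T^0\ge t,T^1\ge t)$ cancels in the ratio, which gives \eqref{eq:exact}.

Without covariates, \eqref{eq:exact} and \eqref{eq:arch} give $HR^C(t)=f_1(t)h_V(u_0)/\{f_0(t)h_V(u_1)\}$. This is the first form of \eqref{eq:phi}. With $s=L^{-1}(u)$,
\begin{equation}\label{eq:hprime}
h_V'(u)=\frac{L''(s)}{-L'(s)},\qquad \frac{h_V'(u)}{h_V(u)}=\frac{L''(s)}{L'(s)^2}=\frac{1+\kappa_V(u)}{u},
\end{equation}
and integration gives the second form. By the Cauchy--Schwarz inequality, $\kappa_V\ge0$, strictly unless $V$ is constant. The same inequality shows that $L''(s)/\{-L'(s)\}$ is nonincreasing in $s$. Hence $h_V$ is increasing and convex.

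Under randomization, every distribution of $V$ on $(0,\infty)$ is compatible with the data: define $\psi_a$ by $\int_0^x\psi_a=L^{-1}\{S_a(x)\}$. Each identified set in Propositions \ref{prop:var} and \ref{prop:tau} is therefore $HR(t)$ times the range of $\varphi_V$ over the permitted frailties.

\subsection{Formulas for Kendall's $\tau$}

The following formulas are classical \citep{oakes1989,genest1993}. Take two independent subjects with frailties $V$ and $V'$. Given the frailties, the sign of the difference between their event times has mean $(V'-V)/(V+V')$ in each arm, and the two signs are independent. This gives \eqref{eq:tau}. Put
\[
\rho(v,v')=\frac{4vv'}{(v+v')^2}=4\int_0^\infty s\,(ve^{-sv})(v'e^{-sv'})\,ds,\qquad w_V(u)=L^{-1}(u)\,h_V(u).
\]
The kernel $\rho$ is bounded and positive semidefinite, and
\begin{equation}\label{eq:tauw}
1-\tau(V)=E\rho(V,V')=4\int_0^\infty sL'(s)^2\,ds=4\int_0^1w_V(u)\,du .
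\end{equation}
Rescaling $V$ changes none of $\varphi_V$, $\kappa_V$, $w_V$ and $\tau(V)$.

\subsection{Continuity and reduction to finite support}

\begin{lemma}\label{lem:cont}
Let $V_n\to V$ in distribution, where $0\le V<\infty$, and let $\Pr(V=0)<u<1$. Then $L_n^{-1}(u)\to L^{-1}(u)$, and $L_n'\to L'$ locally uniformly on $(0,\infty)$. In particular, $h_{V_n}(u)\to h_V(u)$.
\end{lemma}

\begin{proof}
We have $L_n\to L$ pointwise, and $L$ decreases strictly and continuously from $1$ to $\Pr(V=0)$. This gives the first claim. The second holds for any differentiable convex functions that converge pointwise to a differentiable limit.
\end{proof}

\begin{lemma}\label{lem:atoms}
Let $V>0$, and let $\xi_1(V),\dots,\xi_m(V)$ be integrable. There is a variable $\tilde V>0$ taking at most $m+1$ values such that $E\xi_j(\tilde V)=E\xi_j(V)$ for all $j$ and $\tau(\tilde V)\le\tau(V)$.
\end{lemma}

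\begin{proof}
Let $\mu$ be the distribution of $V$, and write $Q(\mu,\nu)=\iint\rho\,d\mu\,d\nu$. The theorem of \citet{richter1957} states that the integrals of finitely many integrable functions under a probability measure are reproduced by some finitely supported probability measure. Apply it to $\xi_1,\dots,\xi_m$ and $v\mapsto\int\rho(v,v')\,\mu(dv')$. The resulting measure $\nu$ satisfies $Q(\nu,\mu)=Q(\mu,\mu)$, and so
\[
Q(\nu,\nu)-Q(\mu,\mu)=Q(\nu-\mu,\nu-\mu)\ge0 .
\]
The probability vectors on the support of $\nu$ that reproduce the $m$ expectations form a polytope, defined by nonnegativity and $m+1$ linear equations. The convex function $\pi\mapsto Q(\pi,\pi)$ is maximized at a vertex, and a vertex has at most $m+1$ positive entries. By \eqref{eq:tauw}, this vertex is the required distribution.
\end{proof}

\section{Proof of Proposition \ref{prop:var}}\label{SM:var}

\emph{The bounds.} Since $\kappa_V\ge0$, we have $\varphi_V\le1$, with equality only for constant $V$. For the lower bound, the case $p\ge u_0$ is trivial, so let $p<u_0$. Put $\alpha=1/(1+\theta)=1-p$. The variable $1-\alpha V$ has mean $p>0$, so it is not almost surely zero. For every $s>0$,
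\begin{align*}
L(s)-\frac{L'(s)^2}{L''(s)}&=\min_{\beta\in\mathbb R}E\{(1-\beta V)^2e^{-sV}\}\le E\{(1-\alpha V)^2e^{-sV}\}\\
&<E\{(1-\alpha V)^2\}\le1-2\alpha+\alpha^2(1+\theta)=p .
\end{align*}
By \eqref{eq:hprime}, this says that $h_V'(u)/h_V(u)<1/(u-p)$ for $u>p$. Integrating over $[u_0,u_1]$ gives $h_V(u_0)/h_V(u_1)>(u_0-p)/(u_1-p)$, that is, $\varphi_V>\varphi_*$.

\emph{Every value occurs.} For $0<q<1$ and $0\le\epsilon\le1$, let $V_{q,\epsilon}$ equal $\epsilon$ with probability $q$, and $1$ otherwise. If $q\le p$ and $\epsilon>0$, its squared coefficient of variation is
\[
\frac{q(1-q)(1-\epsilon)^2}{(1-q+q\epsilon)^2}<\frac q{1-q}\le\theta,
\]
so after rescaling it is a permitted frailty. For $\epsilon=0$ we have $L(s)=q+(1-q)e^{-s}$. Lemma \ref{lem:cont} therefore gives
\begin{equation}\label{eq:cure}
\lim_{\epsilon\downarrow0}h_{V_{q,\epsilon}}(u)=u-q\qquad(q<u<1).
\end{equation}
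Take $q\le p$ with $q<u_0$. The factor $\varphi_{V_{q,\epsilon}}$ is continuous in $\epsilon$, equals $1$ at $\epsilon=1$, and tends to $(1-q/u_0)/(1-q/u_1)$ as $\epsilon\downarrow0$. This limit tends to $\varphi_*$ as $q\uparrow\min(p,u_0)$. Hence all of $(\varphi_*,1]$ is attained.

\emph{Variance exactly $\theta$.} Let $V$ be one of the rescaled frailties just used, with variance $\theta'<\theta$. With probability $1/n$, replace it by the constant $b\sqrt n$. As $n\to\infty$, the mean tends to $1$ and the variance to $\theta'+b^2$. Fix $0<b_1<\sqrt{\theta-\theta'}<b_2$. For large $n$, the intermediate value theorem gives $b\in[b_1,b_2]$ for which the squared coefficient of variation is exactly $\theta$. These variables converge in distribution to $V$. By Lemma \ref{lem:cont} and rescaling, frailties with mean one and variance $\theta$ give a dense subset of $(\varphi_*,1)$. Their distributions form a convex set, and $\varphi_V$ is continuous along mixtures. The range is thus an interval, and it equals $(\varphi_*,1)$. \qed

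\section{Proof of Proposition \ref{prop:tau}}\label{SM:tau}

\subsection{Two explicit inequalities}

\begin{lemma}\label{lem:explicit}
If $\tau(V)\le\tau$, then $w_V(u)\ge\gamma(u)$ and $\kappa_V(u)\le2\tau/\{e\,w_V(u)\}^2$ for all $u\in(0,1)$.
\end{lemma}

\begin{proof}
Let $s=L^{-1}(u)$, $Y=e^{-sV}$ and $Y'=e^{-sV'}$. Put $m=s(V+V')/2$ and $d=s|V-V'|/2<m$. By convexity of $\sinh$ on $[0,\infty)$,
\[
|Y-Y'|=2e^{-m}\sinh d\le\frac dm\,2e^{-m}\sinh m\le\frac dm=\frac{|V-V'|}{V+V'} .
\]
Hence $2\Var(Y)\le\tau$, and
\[
w_V(u)=E(-Y\log Y)\ge E\{Y(1-Y)\}=u(1-u)-\Var(Y)\ge\gamma(u).
\]
Next,
\[
L(s)L''(s)-L'(s)^2=\tfrac12E\{(V-V')^2e^{-s(V+V')}\}\le\frac\tau2\max_{y>0}y^2e^{-sy}=\frac{2\tau}{e^2s^2}.
\]
Dividing by $L'(s)^2$ gives the second claim.
\end{proof}

\subsection{Comparison with a two-point frailty}

We use a standard consequence of Rolle's theorem. A function $\sum_iR_i(x)e^{-v_ix}$ that is not identically zero, with distinct $v_i$ and polynomials $R_i$ of degree less than $n_i$, has at most $\sum_in_i-1$ real zeros, counted with multiplicity. We call this the \emph{zero count}.

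Parts (i) and (ii) of the next lemma belong to the theory of Tchebycheff systems \citep{karlin1966}, and we prove them for completeness. Part (iii) is the key step. Its proof moves the point of contact along the curve, an idea taken from the Tait--Kneser theorem on osculating circles \citep{ghys2013}.

\begin{lemma}\label{lem:osc}
Let $V>0$ take finitely many values, and at least three. Let $s>0$.
\begin{enumerate}[(i)]
\item There is a unique two-point distribution on $(0,\infty)$ whose Laplace transform $L_s$ satisfies $L_s^{(j)}(s)=L^{(j)}(s)$ for $j=0,1,2$. Its atoms and weights are smooth functions of $s$. Let $V_s$ have this distribution.
\item We have $L(x)-L_s(x)=x(x-s)^3\,\Omega_s(x)$, where $\Omega_s$ is smooth, positive and decreasing.
\item For all $u\in(0,1)$, $w_{V_s}(u)\ge w_V(u)$. In particular, $\tau(V_s)\le\tau(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu$ be the distribution of $V$. Let the probability measure $\nu(dv)=e^{-sv}\mu(dv)/L(s)$ have mean $m$ and variance $\sigma^2>0$. For $b\ge b_0=m+\sigma^2/m$, let $\nu_b$ put mass $\sigma^2/\{\sigma^2+(b-m)^2\}$ at $b$ and the remaining mass at $m-\sigma^2/(b-m)$. It has the same mean and variance as $\nu$. Its lower atom is zero for $b=b_0$ and positive for $b>b_0$.

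Let $R$ be the quadratic that agrees with $e^{sv}$ at $0$ and is tangent to it at $b_0$. By the interpolation remainder formula, $e^{sv}-R(v)$ has the sign of $v(v-b_0)^2$. Thus
\[
\int e^{sv}\,d\nu_{b_0}=\int R\,d\nu_{b_0}=\int R\,d\nu<\int e^{sv}\,d\nu=1/L(s).
\]
Since $\int e^{sv}d\nu_b\to\infty$ as $b\to\infty$, this integral equals $1/L(s)$ for some $b>b_0$. Then $\mu_s(dv)=L(s)e^{sv}\nu_b(dv)$ is a probability measure with the required properties.

The difference of the Laplace transforms of two solutions has at most four exponential terms. It has a zero at $0$ and a triple zero at $s$, so it vanishes by the zero count. This proves uniqueness.

Write $L_s(x)=q_1e^{-v_1x}+q_2e^{-v_2x}$ with $v_1<v_2$, and let
\[
\mathcal T=\operatorname{span}\{e^{-v_1x},\,xe^{-v_1x},\,e^{-v_2x},\,xe^{-v_2x}\}.
\]
A nonzero element of $\mathcal T$ has at most three zeros. Consider the map that sends $(q_1,q_2,v_1,v_2)$ to the value of $q_1e^{-v_1x}+q_2e^{-v_2x}$ at $0$ and its derivatives of orders $0,1,2$ at $s$. A nonzero null vector of its Jacobian would give a nonzero element of $\mathcal T$ with four zeros. The Jacobian is thus invertible, and smoothness follows from the implicit function theorem and uniqueness.

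(ii) Let $k(y)=\int_0^y\frac12z^2e^{sz}\,dz$ for $y\ge0$, and $k(y)=0$ for $y<0$. This function is twice continuously differentiable, and $(d/dy-s)^3k=I\{y>0\}$ for $y\ne0$. Its Laplace transform is $1/\{x(x-s)^3\}$ for $x>s$. Put $\chi=\mu-\mu_s$ and
\[
B(y)=\int k(y-v)\,\chi(dv).
\]
Clearly $B=0$ to the left of all the atoms. For $y$ to the right of all the atoms, $k(y-v)$ is a linear combination of $1$, $e^{-sv}$, $ve^{-sv}$ and $v^2e^{-sv}$, each of which has $\chi$-integral zero. So $B$ has compact support in $(0,\infty)$. The claimed identity holds with $\Omega_s(x)=\int e^{-xy}B(y)\,dy$, first for $x>s$ and then for all $x$ by analyticity. Since $\mu\ne\mu_s$, the function $B$ is not identically zero. It remains to show that $B\ge0$.

Suppose that a continuous, piecewise smooth, compactly supported function $f$ takes $j$ values of alternating signs from left to right, starting with a negative one. Then $f'-sf=e^{sy}(e^{-sy}f)'$ takes $j+1$ such values. If $B$ were negative somewhere, three applications of this fact would show that
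\[
(d/dy-s)^3B(y)=\chi\{(0,y]\}
\]
has signs $-,+,-,+$ at some points $y_1<y_2<y_3<y_4$. The total mass of $\chi$ is zero, so $\chi$ would give negative mass to each of $(0,y_1]$, $(y_2,y_3]$ and $(y_4,\infty)$. This is impossible, because $\mu_s$ has only two atoms.

(iii) Let $D(x)=\partial L_s(x)/\partial s$, which belongs to $\mathcal T$. Differentiate the identities $L_s(0)=1$ and $L_s^{(j)}(s)=L^{(j)}(s)$ with respect to $s$. Together with (ii), this gives
\[
D(0)=D(s)=D'(s)=0,\qquad D''(s)=L'''(s)-L_s'''(s)=6s\,\Omega_s(s)>0 .
\]
The function $W(x)=-xL_s'(x)$ also belongs to $\mathcal T$. For $x>0$ define
\[
\eta(x)=\frac{D(x)}{W(x)},\qquad
\zeta(x)=\frac{xe^{-v_1x}}{W(x)}=\frac1{q_1v_1+q_2v_2e^{-(v_2-v_1)x}} .
\]
Since $\zeta'>0$, we may regard $\eta$ as a function of $\zeta$. At $x=s$ we have $d\eta/d\zeta=0$ and $d^2\eta/d\zeta^2>0$.

Suppose that $d^2\eta/d\zeta^2$ vanished at some $x^*>0$. Then $\eta-\alpha-\beta\zeta$ would have a triple zero at $x^*$, for suitable constants $\alpha$ and $\beta$. The function $D-\alpha W-\beta xe^{-v_1x}\in\mathcal T$ would have this triple zero and a further zero at $0$, so it would vanish identically. Then $\eta$ would be affine in $\zeta$, which is false at $x=s$. Hence $\eta$ is strictly convex in $\zeta$, and
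\begin{equation}\label{eq:sign}
\eta'(x)\text{ has the sign of }x-s\text{ for all }x>0 .
\end{equation}

Now let $x(s,u)=L_s^{-1}(u)$, which is smooth on $(0,\infty)\times(0,1)$. Implicit differentiation gives
\[
\frac{\partial\log x}{\partial s}=\eta(x),\qquad -\frac{\partial\log x}{\partial u}=\frac1{w_{V_s}(u)} .
\]
Equating the mixed derivatives, we obtain
\[
\frac{\partial}{\partial s}\,\frac1{w_{V_s}(u)}=\frac{\eta'(x)}{-L_s'(x)} .
\]
By \eqref{eq:sign}, this has the sign of $x(s,u)-s$, which is the sign of $L_s(s)-u=L(s)-u$. For fixed $u$, the function $s\mapsto w_{V_s}(u)$ is therefore smallest at $s=L^{-1}(u)$. There it equals $w_V(u)$, because $L_s$ and $L$ have the same value and slope at $s$. This proves the first claim, and \eqref{eq:tauw} gives the second.
\end{proof}

\subsection{Proof of parts (i)--(iii)}

Given a frailty $V$ with $\tau(V)\le\tau$, write $s_a=L^{-1}(u_a)$, so that $s_1<s_0$.

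(i) Apply Lemma \ref{lem:atoms} to the three functions
\[
e^{-s_0v},\qquad e^{-s_1v},\qquad h_V(u_1)\,ve^{-s_0v}-h_V(u_0)\,ve^{-s_1v}.
\]
Their expectations are $u_0$, $u_1$ and $0$. The resulting $\tilde V$ takes at most four values, and satisfies $\tau(\tilde V)\le\tau$ and $\varphi_{\tilde V}=\varphi_V$. Thus $\ell_4$ is the infimum over all permitted frailties. For $0\le\alpha\le1$,
\[
\tau(V^\alpha)=E\tanh^2\{\tfrac\alpha2\log(V/V')\}\le\tau(V).
\]
By Lemma \ref{lem:cont}, $\varphi_{V^\alpha}$ moves continuously from $1$ to $\varphi_V$. So the range of $\varphi_V$ is an interval with right endpoint $1$.

(ii) If \eqref{eq:threshold} holds, the concave function $\gamma$ is positive on $[u_0,u_1]$. Lemma \ref{lem:explicit} and \eqref{eq:phi} give
\[
\ell_4\ge\exp\Big\{-\frac{2\tau}{e^2}\int_{u_0}^{u_1}\frac{du}{u\,\gamma(u)^2}\Big\}>0 .
\]
For the converse, note that by \eqref{eq:tau} a two-point frailty with weights $q$ and $1-q$ has $\tau(V)<2q(1-q)$.

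If $\tau\ge2u_0(1-u_0)$, take $V=V_{q,\epsilon}$ with $q=u_0$, and let $\epsilon\downarrow0$. By \eqref{eq:cure}, $h_V(u_1)\to u_1-u_0>0$. Since $h_V$ is increasing, $\limsup h_V(u_0)\le u-u_0$ for every $u\in(u_0,1)$. Hence $\varphi_V\to0$.

If $\tau\ge2u_1(1-u_1)$, let $V$ equal $1$ with probability $u_1$ and $N$ otherwise, and let $N\to\infty$. The equation $L(s_1)=u_1$ reads
\[
(1-u_1)e^{-Ns_1}=u_1(1-e^{-s_1}).
\]
It forces $s_1\to0$, and then $Ns_1\to\infty$. Therefore
\[
h_V(u_1)\ge N(1-u_1)e^{-Ns_1}=Nu_1(1-e^{-s_1})\to\infty .
\]
On the other hand, $u_0\ge u_1e^{-s_0}$ gives $s_0\ge\log(u_1/u_0)$, so $h_V(u_0)\le1/(es_0)$ stays bounded. Again $\varphi_V\to0$.

(iii) Fix $u$, and let $s=L^{-1}(u)$. By Lemma \ref{lem:atoms}, applied to $v^je^{-sv}$ for $j=0,1,2$, we may assume that $V$ takes finitely many values. If it takes at most two, then $\kappa_V(u)\le\bar\kappa(u)$ by definition. Otherwise, Lemma \ref{lem:osc} gives a two-point frailty $V_s$ with $\kappa_{V_s}(u)=\kappa_V(u)$ and $\tau(V_s)\le\tau$, and the same conclusion follows. The function $\bar\kappa$ is a supremum of continuous functions, hence measurable. The remaining claims follow from \eqref{eq:phi} and Lemma \ref{lem:explicit}. \qed

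\subsection{Proof of part (iv)}

Let $V$ take three or four values, with $\tau(V)\le\tau$. Write $h=h_V$, and let $\tilde V=V_{s_0}$ be the two-point frailty of Lemma \ref{lem:osc}. Then $\tau(\tilde V)\le\tau$ and $h_{\tilde V}(u_0)=h(u_0)$. It suffices to show that $h_{\tilde V}(u_1)\ge h(u_1)$, for then $\varphi_{\tilde V}\le\varphi_V$.

Put $\Delta(x)=L_{s_0}(x)-L(x)=x(s_0-x)^3\,\Omega_{s_0}(x)$, which is positive on $(0,s_0)$. Let $x=L_{s_0}^{-1}(u_1)$. Since $L_{s_0}(s_1)>u_1>L_{s_0}(s_0)$, we have $s_1<x<s_0$. Because $\Omega_{s_0}$ is decreasing,
\begin{equation}\label{eq:Delta}
-\frac{\Delta'(x)}{\Delta(x)}\ge\frac3{s_0-x}-\frac1x\ge\frac3{s_0-s_1}-\frac1{s_1}.
\end{equation}
By \eqref{eq:hprime} and part (iii), $h'\le Mh$ on $[u_0,u_1]$. Hence
\[
(s_0-s_1)\,h(u_1)=\int_{u_0}^{u_1}\frac{h(u_1)}{h(u)}\,du\le\frac{e^{M(u_1-u_0)}-1}{M}.
\]
Also $s_1h(u_1)=w_V(u_1)\ge\gamma(u_1)$ by Lemma \ref{lem:explicit}. Condition \eqref{eq:close} therefore yields
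\[
(s_0-s_1)\Big\{Mh(u_1)+\frac1{s_1}\Big\}\le\big\{e^{M(u_1-u_0)}-1\big\}\Big\{1+\frac1{M\gamma(u_1)}\Big\}\le3 .
\]
Together with \eqref{eq:Delta}, this gives $-\Delta'(x)\ge Mh(u_1)\Delta(x)\ge h'(u_1)\Delta(x)$. Finally, $L(x)=u_1-\Delta(x)$ and $h$ is convex, so
\[
h_{\tilde V}(u_1)=-L_{s_0}'(x)=h\{u_1-\Delta(x)\}-\Delta'(x)\ge h(u_1)-h'(u_1)\Delta(x)-\Delta'(x)\ge h(u_1).
\]
Thus $\ell_2\le\ell_4$, and the reverse inequality is trivial. \qed

\section{Proof of Proposition \ref{prop:obs}}\label{SM:obs}

Formula \eqref{eq:exact} was proved in Section \ref{SM:prelim}. Its denominator is positive, by \eqref{eq:arch} for frailty copulas and by \eqref{eq:gradbounds} below for $\mathcal K(\theta_-,\theta_+)$.

The class $\mathcal K$ contains a sequence $K_1,K_2,\dots$ whose gradients are dense in $\mathcal P(u_0,u_1)$ at every $(u_0,u_1)$. For $\mathcal K(\theta_-,\theta_+)$, such a sequence is constructed in Section \ref{SM:cr}. For a frailty class, take a countable weakly dense subset of the frailty distributions in the class. It exists because the weak topology is metrizable and separable, and the gradient \eqref{eq:arch} is weakly continuous by Lemma \ref{lem:cont}.

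We linearize the ratio in the manner of \citet{dinkelbach1967}. For $r\ge0$, put
\[
H_r(K,\bZ)=F_1\,\partial_1K(U_0,U_1)-rF_0\,\partial_0K(U_0,U_1).
\]
By \eqref{eq:exact}, $HR^C(t)\le r$ if and only if $E\{H_r(K^{\bZ},\bZ)\}\le0$. The maximum in the definition of $r_+$ equals $\sup_jH_r(K_j,\bZ)$. It is measurable, and it is integrable because $0\le\partial_aK\le1$.

For $\epsilon>0$, let $K^{\bz}$ be the first $K_j$ that comes within $\epsilon$ of this supremum. This choice is measurable, and by Section \ref{sec:notation} it is compatible with the data. Hence
\[
\sup_{\bz\mapsto K^{\bz}}E\{H_r(K^{\bZ},\bZ)\}=E\big\{\sup_jH_r(K_j,\bZ)\big\}.
\]
So $r$ is an upper bound for the identified set exactly when the right side is nonpositive. The least upper bound is therefore $r_+$. The argument for $r_-$ is the same.

For the last assertion, let $s_a=L^{-1}(u_a)$. The gradient \eqref{eq:arch} is preserved if we preserve the expectations of the five functions $e^{-s_0v}$, $e^{-s_1v}$, $ve^{-s_0v}$, $ve^{-s_1v}$ and $ve^{-(s_0+s_1)v}$. Lemma \ref{lem:atoms} does this with six values and no increase in $\tau(V)$. Adding the functions $v$ and $v^2$ gives eight values and preserves the mean and variance. \qed

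\section{Proof of Proposition \ref{prop:cr}}\label{SM:cr}

\emph{Every gradient has the stated form.} Let $K\in\mathcal K(\theta_-,\theta_+)$. When $u_{1-a}=1$, we have $K=u_a$ and $\partial_aK=1$. So \eqref{eq:crdef} implies that, everywhere on $(0,1]^2$,
\begin{equation}\label{eq:gradbounds}
(K/u_a)^{1+\theta_+}\le\partial_aK\le(K/u_a)^{1+\theta_-}.
\end{equation}
Since $K$ is Lipschitz and positive,
\[
g_\theta\{K(u_0,u_1)\}-g_\theta(u_1)=\int_{u_0}^1\frac{\partial_0K(x,u_1)}{K(x,u_1)^{1+\theta}}\,dx .
\]
By \eqref{eq:gradbounds}, the integral is at most $g_\theta(u_0)$ for $\theta=\theta_-$, and at least $g_\theta(u_0)$ for $\theta=\theta_+$. As $g_\theta$ is decreasing, $G_{\theta_-}\le K\le G_{\theta_+}$. The gradient thus has the stated form, with $c=K(u_0,u_1)$. The stated set is compact, so it contains $\mathcal P(u_0,u_1)$.

\emph{A family of copulas.} We use piecewise constant cross-ratios, as in \citet{nan2006}. Take grids $1=x_0>x_1>x_2>x_3=0$ and $1=y_0>y_1>y_2>y_3=0$. Assign a parameter $\vartheta\in[\theta_-,\theta_+]$ to each cell $R_{ij}=(x_{i+1},x_i]\times(y_{j+1},y_j]$. Start from $K(x,1)=x$ and $K(1,y)=y$. In increasing order of $i+j$, extend $K$ from the upper and right edges of $R_{ij}$ to the whole cell and its other edges in $(0,1]^2$ by
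\[
g_\vartheta\{K(x,y)\}=g_\vartheta\{K(x,y_j)\}+g_\vartheta\{K(x_i,y)\}-g_\vartheta\{K(x_i,y_j)\}.
\]
The map $g_\vartheta$ is a decreasing bijection from $(0,1]$ onto $[0,\infty)$. By induction, $K$ is well defined, positive and continuous, and within each cell it is smooth with positive first derivatives. Differentiation shows that within a cell, $\partial_0K/K^{1+\vartheta}$ does not depend on $y$, and $\partial_1K/K^{1+\vartheta}$ does not depend on $x$. Hence
\[
\partial_0\partial_1K=(1+\vartheta)\,\partial_0K\,\partial_1K/K>0 .
\]
So $K$ gives nonnegative mass to every rectangle. Since $K\le\min(x,y)$, it extends by zero to the axes and is a copula. Each $\partial_aK$ is continuous in the other argument, so \eqref{eq:crdef} follows cell by cell. Thus $K\in\mathcal K(\theta_-,\theta_+)$.

\emph{Every stated pair is approached.} Fix $c$, $\vartheta_0$ and $\vartheta_1$ as in the proposition. By continuity, $c=G_{\vartheta_*}(u_0,u_1)$ for some $\vartheta_*\in[\theta_-,\theta_+]$. Choose $x_2<u_0<x_1$ and $y_2<u_1<y_1$. Assign $\vartheta_0$ to $R_{10}$, assign $\vartheta_1$ to $R_{01}$, and assign $\vartheta_*$ to every other cell. Then $K(x_1,y_1)=G_{\vartheta_*}(x_1,y_1)$. Moving from $(u_0,1)$ down to $(u_0,u_1)$, through $R_{10}$ and then $R_{11}$, we find
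\[
\partial_0K(u_0,u_1)=\Big\{\frac{K(u_0,y_1)}{u_0}\Big\}^{1+\vartheta_0}\Big\{\frac{K(u_0,u_1)}{K(u_0,y_1)}\Big\}^{1+\vartheta_*}.
\]
Let $x_1\downarrow u_0$ and $y_1\downarrow u_1$. By the Lipschitz property, $K(u_0,y_1)$ and $K(u_0,u_1)$ both tend to $c$. Hence $\partial_0K(u_0,u_1)\to(c/u_0)^{1+\vartheta_0}$, and likewise $\partial_1K(u_0,u_1)\to(c/u_1)^{1+\vartheta_1}$. Restricting to rational grids, and to parameters in a countable dense subset of $[\theta_-,\theta_+]$, gives the sequence used in Section \ref{SM:obs}.

\emph{The bounds under randomization.} For a pair in $\mathcal P(u_0,u_1)$, the ratio \eqref{eq:exact} equals
\[
HR(t)\,\frac{(c/u_1)^{\vartheta_1}}{(c/u_0)^{\vartheta_0}} .
\]
Since $c\le\min(u_0,u_1)$, this is smallest for $(\vartheta_0,\vartheta_1)=(\theta_-,\theta_+)$ and largest for $(\theta_+,\theta_-)$. The two resulting expressions are proportional to $c^{\theta_+-\theta_-}$ and $c^{\theta_--\theta_+}$. Both extremes therefore occur at $c=G_{\theta_-}(u_0,u_1)$, which proves \eqref{eq:crbounds}. \qed

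\end{document}
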